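\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\s}{\sigma}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\zz}{\mathfrak{z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Uniformization without compactness]{Holomorphic tensors of slow growth and uniformization by bounded symmetric domains without ball factors}
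\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese and Di Scala gave a criterion, in terms of a holomorphic endomorphism $\s$ of $T\otimes T^\vee$, for a compact manifold with ample canonical divisor to be covered by a bounded symmetric domain without ball factors. We remove the compactness assumption. We characterize all discrete quotients of these domains, including the domains themselves, among complete K\"ahler--Einstein manifolds and orbifolds of negative Ricci curvature. No bound on the volume or on the curvature tensor is assumed, and $\s$ may grow at a small exponential rate. The main tool is a Schwarz lemma for holomorphic tensors, which replaces the Bochner principle.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of uniformization theory is to recognize, by means of holomorphic objects on a complex manifold $X$, whether its universal covering $\tilde X$ is a bounded symmetric domain.

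For $X$ compact with $K_X$ ample much is known, thanks to the K\"ahler--Einstein metric of Aubin and Yau. Ball quotients were characterized by Yau \cite{Yau77}, quotients of irreducible domains of higher rank by Kobayashi and Ochiai \cite{KO} in terms of $G$-structures, and quotients of tube domains by Catanese and Di Scala \cite{CDS13} in terms of symmetric tensors.

In \cite{CDS14} the last two authors treated the domains \emph{without ball factors}, that is, with no irreducible factor isomorphic to a ball of dimension at least two. To a vector space $T$ and an endomorphism $\s$ of $T\otimes T^\vee$ they attach the cone
\[
\CS=\{t\in T \mid \s(t\otimes t^\vee)=0 \text{ for some } t^\vee\neq 0\}.
\]
Following \cite{CF}, call $\s$ a \emph{Mok tensor} if $\CS\ne T$ and there is a splitting $T=T'_1\oplus\dots\oplus T'_m$ for which the irreducible components of $\CS$ are the sets $T'_1\times\dots\times\CS'_j\times\dots\times T'_m$, $1\le j\le m$. Here either $\CS'_j$ spans $T'_j$ and is the cone over a smooth projective variety, or $\CS'_j=0$ and $\dim T'_j=1$.

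\begin{theo}[\cite{CDS14}]\label{old}
Let $X$ be a compact complex manifold with $K_X$ ample. If some $\s\in H^0(\End(T_X\otimes T_X^\vee))$ is a Mok tensor at one point, then $\tilde X$ is a bounded symmetric domain without ball factors.
\end{theo}

The converse is also stated in \cite{CDS14}; see however Remark \ref{rank3}. The theorem has been extended to projective klt varieties by Graf and Patel \cite{GP}, and to projective orbifolds by Catanese and Franciosi \cite{CF}. All these results concern compact spaces. They rest on the Bochner principle \cite{Kob}, by which $\s$ is parallel.

The purpose of this paper is to dispense with compactness. Throughout, \emph{complete K\"ahler--Einstein} means connected and endowed with a complete K\"ahler metric $g$ with $\mathrm{Ric}=-g$. Such a metric is unique when it exists. For compact $X$ it exists exactly when $K_X$ is ample, and it exists on every bounded pseudoconvex domain \cite{CY,MY}. We write $r$ for the distance from a fixed point. On an orbifold, metrics and tensors are understood in the local uniformizing charts.

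In this generality the Bochner principle is false, since a parallel tensor can be multiplied by a bounded holomorphic function. We need two notions of linear algebra. Put $E_k(T)=T^{\otimes k}\otimes (T^\vee)^{\otimes k}$, so that $E_2(T)=\End(T\otimes T^\vee)$. The Lie algebra $\End(T)$ acts on $E_k(T)$, and we let $\ann(\s)=\{B\mid B\cdot\s=0\}$.

\begin{itemize}
\item A \emph{transvection} is a nilpotent endomorphism of rank one. We call $\s\in E_k(T)$ \emph{transvection-free} if $\ann(\s)$ contains no transvection. This is a Zariski open condition, and Mok tensors satisfy it (Lemma \ref{mok}).
\item The \emph{minimal norm} $|\s|_{\min}$ is the infimum of the norms of $\s$ with respect to all Hermitian metrics on $T$. It depends only on the $GL(T)$-orbit of $\s$.
\end{itemize}

\begin{theo}\label{main}
For every $n$ there is a number $a>0$ such that, for each complete K\"ahler--Einstein manifold or orbifold $X$ of dimension $n$, the following are equivalent.
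\begin{enumerate}
\item $X\cong\Omega/\Gamma$, where $\Omega$ is a bounded symmetric domain without ball factors and $\Gamma\subset\Aut(\Omega)$ is a discrete subgroup.
\item There is a tensor $\s\in H^0(\End(T_X\otimes T_X^\vee))$ such that
\begin{enumerate}
\item[(a)] $|\s|\le Ce^{ar}$ for some constant $C$;
\item[(b)] the function $x\mapsto|\s_x|_{\min}$ attains its maximum;
\item[(c)] $\s_p$ is transvection-free for some point $p$.
\end{enumerate}
\end{enumerate}
Moreover, $\ann(\s_p)$ is then the complexified isotropy algebra of $\Omega$, so that $\s_p$ determines $\Omega$.
\end{theo}

If $X$ is compact, (a) is automatic, and so is (b), because $|\s|_{\min}$ is upper semicontinuous. Hence Theorem \ref{main} contains Theorem \ref{old}, with a weaker condition on $\s_p$. It also gives the sufficiency part of \cite[Theorems 2 and 3]{CF} without the hypotheses made there on the orbifold fundamental group. It does not cover general klt singularities, where the metric on the smooth locus is incomplete. For noncompact $X$, condition (b) holds for instance whenever the tensors $\s_x$ are all linearly equivalent.

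The heart of the matter is the following Schwarz lemma. It bounds the K\"ahler--Einstein norm of a tensor by a quantity which involves no metric.

\begin{theo}\label{schwarz}
For all $n,k\ge1$ there is a number $a=a(n,k)>0$ with the following property. Let $X$ be a complete K\"ahler--Einstein manifold or orbifold of dimension $n$, and let $\s\in H^0(E_k(T_X))$ satisfy $|\s|\le Ce^{ar}$. Then
\[
\sup_X|\s|=\sup_X|\s|_{\min}.
\]
Moreover, $\s$ is parallel if and only if $|\s|_{\min}$ attains its maximum.
\end{theo}

Theorem \ref{old} can be strengthened for compact $X$ too: the tensor need not be defined on $X$, but only on $\tilde X$. We say that $\s$ has \emph{subexponential growth} if $|\s|=O(e^{\varepsilon r})$ for every $\varepsilon>0$.

\begin{theo}\label{cover}
Let $X$ be a compact complex manifold with $K_X$ ample. Then $\tilde X$ is a bounded symmetric domain without ball factors if and only if there is a tensor $\s\in H^0(\End(T_{\tilde X}\otimes T_{\tilde X}^\vee))$ of subexponential growth which is transvection-free at one point. No invariance under $\pi_1(X)$ is required.
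\end{theo}

As an application we extend the theorem of Kobayashi and Ochiai to the noncompact case. Let $\Omega\subset\CC^n$ be a bounded symmetric domain without ball factors, in its Harish-Chandra realization. Let $G\subset GL(n,\CC)$ be the stabilizer of its curvature tensor at $0$, viewed in $E_2(\CC^n)$. The identity component of $G$ is the complexified isotropy group. For a Lie ball, for example, a $G$-structure is a conformal structure. The \emph{distortion} of a $G$-structure at $x$ is the infimum of $\|u\|\,\|u^{-1}\|$ over its frames $u\colon\CC^n\to T_{X,x}$.

\begin{corollary}\label{cor}
Let $\Omega$ and $G$ be as above, and let $a=a(n,2)$.
\begin{enumerate}
\item A complete K\"ahler--Einstein manifold with a holomorphic $G$-structure of distortion $O(e^{ar/2})$ has universal covering $\Omega$.
\item Let $U\subset\CC^n$ be a bounded convex domain, and let $I(z)\subset\CC^n$ be the unit ball of its Kobayashi metric at $z$. Assume that there are a constant $C$ and elements $u_z\in G$ with $u_z\Omega\subset I(z)\subset C\,u_z\Omega$ for all $z\in U$. Then $U$ is biholomorphic to $\Omega$.
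\end{enumerate}
\end{corollary}

In Section 7 we show that neither (a) nor (b) can be omitted. Without (b), Theorem \ref{main} fails even for a bounded tensor which is a Mok tensor at every point. For every $n\ge2$ it fails with $a=1/\sqrt{2n+2}$. Thus (a) is optimal up to the value of $a$. The value given by our proof is small, and we do not determine the best one.

The strategy of the proof is as follows.
\begin{enumerate}
\item The Bochner formula $\Delta|\s|^2=2|\nabla\s|^2$ has no term of order zero, and on a noncompact manifold it does not suffice. We consider also the moment map $\mu$ of $\s$, which controls $|\s|^2-|\s|^2_{\min}$ (Section 2).
\item The K\"ahler symmetries allow us to eliminate the curvature tensor between two Ricci identities. What remains expresses $|\mu|^2$ as a divergence plus a term quadratic in $\nabla\s$.
\item We integrate against $|\s|^{2q-4}$ times a weight. This gives an inequality whose constant tends to zero as $q\to\infty$, and Theorem \ref{schwarz} follows (Section 4).
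\item Once $\s$ is parallel we use, as in \cite{CDS14}, the theorems of de Rham and Berger. The annihilator of $\s$ takes the place of the cone $\CS$ (Sections 3 and 5).
\end{enumerate}

\section{The moment map and the annihilator of a tensor}

Let $T$ be a Hermitian vector space of dimension $n$. Hermitian products are linear in the first variable. All tensor spaces, including $\End(T)$, carry the induced Hermitian norms.

\begin{defin}
The \emph{moment map} of $\s\in E_k(T)$ is the endomorphism $\mu=\mu(\s)$ of $T$ defined by
\begin{equation}\label{mu}
\tr(B\mu)=\langle B\cdot\s,\s\rangle\qquad\text{for all }B\in\End(T).
\end{equation}
\end{defin}

It is Hermitian. It is traceless, because the identity acts as zero on $E_k(T)$. By Kempf and Ness \cite{KN}, $\mu=0$ if and only if $|\s|=|\s|_{\min}$. We use a quantitative form of this fact, due to B\"urgisser, Franks, Garg, Oliveira, Walter and Wigderson \cite{BFG}: there is $\gamma=\gamma(n,k)>0$ such that
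\begin{equation}\label{duality}
|\mu(\s)|\ \ge\ \gamma\,\bigl(|\s|^2-|\s|^2_{\min}\bigr).
\end{equation}
A proof is included in Lemma \ref{convex}.

\begin{lemma}\label{mok}
A Mok tensor is transvection-free.
\end{lemma}

\begin{proof}
Assume that $\tau=t\otimes t^\vee\neq0$ annihilates $\s$, with $t^\vee(t)=0$. The connected group $\exp(\CC\tau)$ preserves $\CS$, hence each of its irreducible components. Choose $j$ such that the component $t_j\in T'_j$ of $t$ is nonzero, and let $Z=T'_1\times\dots\times\CS'_j\times\dots\times T'_m$.

Suppose that $t^\vee$ vanishes on $Z$. Then $Z$ does not span $T$, so $\CS'_j=0$, $\dim T'_j=1$ and $Z=\ker t^\vee$. Thus $t\in Z$, contradicting $t_j\ne0$.

Otherwise Lemma \ref{cone}(1) gives $Z+\CC t=Z$, hence $\CS'_j+\CC t_j=\CS'_j$. In particular $\CS'_j\neq0$, and Lemma \ref{cone}(2) gives $\CS'_j=T'_j$. This contradicts $\CS\ne T$.
\end{proof}

\section{Holonomy invariant tensors}

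Let $\Omega=\Omega_1\times\dots\times\Omega_m$ be a bounded symmetric domain, decomposed into irreducible factors, and let $T=\bigoplus T_i$ be its tangent space at the origin. Let $K=\prod K_i$ be the identity component of the isotropy group, which is also the holonomy group. Let $\kk=\bigoplus\kk_i\subset\End(T)$ be its complexified Lie algebra. We use the following standard facts (see \cite{Besse,Mok}).

\begin{itemize}
\item $\kk_i$ is reductive and acts irreducibly on $T_i$. The centre $\zz$ of $\kk$ is spanned by the projections $P_i\colon T\to T_i$. By Schur's lemma, $\zz$ is also the centralizer of $\kk$ in $\End(T)$.
\item Identify $\overline T$ with $T^\vee$ by the metric. The curvature $u\otimes\bar v\mapsto R(u,\bar v)$ becomes a tensor $\rho\in\End(T\otimes T^\vee)$ with image $\kk$.
\item If $\Omega_i$ has rank at least two, the closed orbit $S_i$ of $K_i^\CC$ in $\PP(T_i)$ is a smooth irreducible variety which spans $\PP(T_i)$ and is different from it.
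\item The linear Lie algebra $\kk\subset\End(T)$ determines $\Omega$.
\end{itemize}

\begin{lemma}\label{isotropy}
Assume that $\Omega$ has no ball factors.
\begin{enumerate}
\item If $\dim T_i\ge2$, then $\kk_i$ has no element of rank one. Hence $\kk$ contains no transvection.
\item $\ann(\rho)=\kk$. In particular $\rho$ is transvection-free.
\item If $\s\in E_k(T)$ is $K$-invariant and transvection-free, then $\ann(\s)=\kk$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The flow of an element of rank one of $\kk_i$ would preserve the cone over $S_i$, and Lemma \ref{cone} would give $S_i=\PP(T_i)$. A transvection in $\kk$ would lie in a single $\kk_i$, with $\dim T_i\ge2$.

(2) Clearly $\kk\subset\ann(\rho)$. If $B\cdot\rho=0$, then $\mathrm{ad}\,B$ preserves the image $\kk$ of $\rho$, hence also $\zz$. The diagonal blocks of $[B,P_i]\in\zz$ are zero, so $[B,P_i]=0$. On the semisimple algebra $[\kk,\kk]$ the derivation $\mathrm{ad}\,B$ equals $\mathrm{ad}\,B'$ for some $B'\in[\kk,\kk]$. Then $B-B'$ centralizes $\kk$, and $B\in\kk$.

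(3) The moment map $\mu$ of $\s$ commutes with $K$. Hence $\mu\in\zz\subset\ann(\s)$ and $|\mu|^2=\langle\mu\cdot\s,\s\rangle=0$. It follows that
\[
|B\cdot\s|^2-|B^*\cdot\s|^2=\tr([B^*,B]\mu)=0
\]
for all $B$. So $\ann(\s)$ is stable under taking adjoints, and in particular reductive.

Since $\ann(\s)$ contains $\zz$, it is the sum of its block diagonal part and of its intersections with the spaces $\Hom(T_j,T_i)$, $i\neq j$. Each of these spaces is an irreducible $K$-module containing transvections, so the intersections are zero. Thus $\mathfrak a_i=\ann(\s)\cap\End(T_i)$ is an ideal of $\ann(\s)$ containing $\kk_i$. An ideal complementary to $\bigoplus\mathfrak a_i$ centralizes $\kk$, so it lies in $\zz$ and is zero. Therefore $\ann(\s)=\bigoplus\mathfrak a_i$.

It remains to show that $\mathfrak a_i=\kk_i$ when $d=\dim T_i\ge2$. Let $L_i\supset K_i$ be the identity component of the stabilizer of $\s$ in $U(T_i)$. Its complexified Lie algebra is $\mathfrak a_i$. By the classification of transitive actions on spheres (see \cite[Chapter 7]{Besse}), a closed connected subgroup of $U(d)$ which is transitive on the unit sphere contains $SU(d)$ or a conjugate of $Sp(d/2)$. Both $\mathfrak{sl}_d(\CC)$ and $\mathfrak{sp}_d(\CC)$ contain transvections, so $L_i$ is not transitive.

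Simons' theorem \cite{Simons} states that if a compact connected orthogonal group acts irreducibly, and not transitively on the unit sphere, then it fixes every algebraic curvature tensor with values in its Lie algebra. So $L_i$ fixes the curvature tensor of $\Omega_i$, and $\mathfrak a_i\subset\kk_i$ by (2).
\end{proof}

\begin{prop}\label{holonomy}
Let $X$ be a complete K\"ahler--Einstein manifold or orbifold, and let $p$ be a point with trivial local group. Assume that the local holonomy group $H$ at $p$ fixes a transvection-free tensor $\s_p\in E_k(T_{X,p})$. Then $X\cong\Omega/\Gamma$, with $\Omega$ a bounded symmetric domain without ball factors and $\Gamma$ discrete, and $\ann(\s_p)=\kk$.
\end{prop}

\begin{proof}
The metric is real analytic, being Einstein. By the local de Rham theorem, a neighbourhood of $p$ is a product of K\"ahler manifolds $U_i$, with tangent spaces $T_i$ and irreducible holonomy groups $H_i$, and $H=\prod H_i$. Each factor has $\mathrm{Ric}=-g$; in particular there is no flat factor. By the theorem of Berger and Simons \cite[Chapter 10]{Besse}, either $H_i=U(T_i)$, or $U_i$ is locally isometric to an irreducible bounded symmetric domain of rank at least two.

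In the first case $\End(T_i)\subset\ann(\s_p)$. Hence $\dim T_i=1$, and $U_i$ is locally isometric to the disc. So near $p$ the space $X$ is holomorphically isometric to an open subset of a domain $\Omega$ without ball factors. By analyticity the curvature is parallel everywhere, and $X$ is locally modelled on $\Omega$. Being complete, it is a quotient $\Omega/\Gamma$ (for orbifolds see \cite[Chapter III.$\mathcal G$]{BH}). The last assertion is Lemma \ref{isotropy}(3).
\end{proof}

\section{Proof of Theorem \ref{schwarz}}

Let $\s\in H^0(E_k(T_X))$. Put $f=|\s|^2$, and let $\mu$ be the smooth section $x\mapsto\mu(\s_x)$ of $\End(T_X)$.

We compute in a local unitary frame $e_1,\dots,e_n$ of $T_X=T^{1,0}X$, where $\langle u,v\rangle=g(u,\bar v)$. Repeated indices are summed, and iterated $\nabla$'s denote components of second covariant derivatives. We write $\mu e_i=\mu^j_ie_j$ and
\[
R_{i\bar j}=R(e_i,\bar e_j)=\nabla_i\nabla_{\bar j}-\nabla_{\bar j}\nabla_i .
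\]
The K\"ahler and Einstein conditions give
\begin{equation}\label{KE}
R_{i\bar j}\,e_l=R_{l\bar j}\,e_i,\qquad \tr R_{i\bar j}=-\delta_{ij},\qquad R_{i\bar i}=-\mathrm{Id}.
\end{equation}

\begin{lemma}\label{identity}
We have $\Delta f=2|\nabla\s|^2$. Moreover
\[
|\mu|^2=\dv Y+Q,
\]
where the smooth vector field $Y$ and the function $Q$ satisfy
\[
|Y|\le C_0f^{3/2}|\nabla\s|,\qquad |Q|\le C_0f|\nabla\s|^2,
\]
with a constant $C_0>0$ depending only on $n$ and $k$.
\end{lemma}

\begin{proof}
Since $\nabla_{\bar j}\s=0$, we have $\nabla_if=\langle\nabla_i\s,\s\rangle$ and $\nabla_{\bar j}\nabla_i\s=-R_{i\bar j}\cdot\s$. By \eqref{mu},
\begin{equation}\label{hess}
\nabla_{\bar j}\nabla_if=\langle\nabla_i\s,\nabla_j\s\rangle-\tr(R_{i\bar j}\mu).
\end{equation}
Taking the trace, and using $\tr\mu=0$, we get $\Delta f=2\nabla_{\bar i}\nabla_if=2|\nabla\s|^2$.

The Ricci identity for $\mu$ reads $(\nabla_l\nabla_{\bar j}-\nabla_{\bar j}\nabla_l)\mu=[R_{l\bar j},\mu]$. Take the $(l,i)$ entry and sum over $l$. By \eqref{KE},
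\begin{align*}
(R_{l\bar j}\mu)^l_i&=(R_{l\bar j})^l_s\,\mu^s_i=(R_{s\bar j})^l_l\,\mu^s_i=-\mu^j_i,\\
(\mu R_{l\bar j})^l_i&=\mu^l_s\,(R_{l\bar j})^s_i=\mu^l_s\,(R_{i\bar j})^s_l=\tr(R_{i\bar j}\mu).
\end{align*}
Hence $(\nabla_l\nabla_{\bar j}-\nabla_{\bar j}\nabla_l)\mu^l_i=-\mu^j_i-\tr(R_{i\bar j}\mu)$. The curvature term is the same as in \eqref{hess}. Eliminating it, we obtain
\begin{equation}\label{key}
\mu^j_i=\nabla_{\bar j}\bigl(\nabla_l\mu^l_i+\nabla_if\bigr)-\nabla_l\nabla_{\bar j}\mu^l_i-\langle\nabla_i\s,\nabla_j\s\rangle .
\end{equation}
Multiply by $\mu^i_j$, sum, and apply the Leibniz rule. This gives $|\mu|^2=\dv Y+Q$ with
\begin{align*}
Y&=\mathrm{Re}\Bigl[\mu^i_j\bigl(\nabla_l\mu^l_i+\nabla_if\bigr)\,\bar e_j-\mu^i_j\bigl(\nabla_{\bar j}\mu^l_i\bigr)\,e_l\Bigr],\\
Q&=\mathrm{Re}\Bigl[(\nabla_l\mu^i_j)(\nabla_{\bar j}\mu^l_i)-(\nabla_{\bar j}\mu^i_j)\bigl(\nabla_l\mu^l_i+\nabla_if\bigr)-\mu^i_j\langle\nabla_i\s,\nabla_j\s\rangle\Bigr].
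\end{align*}
These expressions do not depend on the frame. Both $\mu$ and $f$ are obtained from $\s\otimes\bar\s$ by parallel contractions. So $|\mu|\le cf$ and $|\nabla\mu|+|df|\le cf^{1/2}|\nabla\s|$ with $c=c(n,k)$, and the bounds follow.
\end{proof}

\begin{lemma}\label{hardy}
For every integer $q\ge3$ and every compactly supported Lipschitz function $w$,
\[
\int_X|\mu|^2f^{q-2}w^2\ \le\ \frac{5C_0}{\sqrt{q-1}}\int_Xf^q|dw|^2 .
\]
\end{lemma}

\begin{proof}
Set
\[
A=\int w^2f^{q-1}|\nabla\s|^2,\qquad B=\int w^2f^{q-2}|df|^2,\qquad J=\int f^q|dw|^2.
\]
Multiply $\Delta f=2|\nabla\s|^2$ by $w^2f^{q-1}$ and integrate by parts:
\[
2A+(q-1)B=-2\int wf^{q-1}\langle dw,df\rangle\le2\sqrt{JB}.
\]
Therefore $\sqrt B\le2\sqrt J/(q-1)$, and $2A\le2\sqrt{JB}-(q-1)B\le J/(q-1)$.

Now multiply $|\mu|^2=\dv Y+Q$ by $w^2f^{q-2}$ and integrate by parts. By the Cauchy--Schwarz inequality,
\begin{align*}
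\int|\mu|^2f^{q-2}w^2
&\le C_0\int\bigl(2|w||dw|f^{q-2}+(q-2)w^2f^{q-3}|df|\bigr)f^{3/2}|\nabla\s|+C_0A\\
&\le C_0\bigl(2\sqrt J+(q-2)\sqrt B\bigr)\sqrt A+C_0A\\
&\le 4C_0\sqrt{JA}+C_0A\ \le\ \frac{5C_0J}{\sqrt{q-1}}.\qedhere
\end{align*}
\end{proof}

We now choose the constants. By Bishop's comparison theorem (see \cite{Borz} for orbifolds), the ball of radius $t$ about the base point has volume $O(e^{t\sqrt{2n-1}})$. So, with $L=\sqrt{2n}$, the integral $V=\int_Xe^{-Lr}$ is finite. Put
\[
\varepsilon_q=\frac{5C_0L^2}{\gamma^2\sqrt{q-1}},\qquad\theta_q=\sqrt{2\varepsilon_q}.
\]
Fix an integer $q_0\ge3$ with $\theta_{q_0}\le1/2$, and define
\[
a(n,k)=\frac{L}{2q_0}.
\]
The growth assumption then reads
\begin{equation}\label{growth}
f\le C^2e^{Lr/q_0}.
\end{equation}

Let $M=\sup_X|\s|_{\min}^2$. Since $|\s|_{\min}\le|\s|$, we may assume that $M$ is finite, and we must show that $f\le M$.

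\medskip
\noindent\textbf{Claim.} \emph{If $q\ge q_0$ and $\int f^qe^{-2Lr}<\infty$, then}
\begin{equation}\label{Lq}
\int_Xf^qe^{-Lr}\le2V\Bigl(\frac{M}{1-\theta_q}\Bigr)^q .
\end{equation}

\begin{proof}
For $t>0$ let $\psi=Lr+L(r-t)_+$. This function is $2L$-Lipschitz. Since $\psi\ge2Lr-Lt$, the integral $I=\int f^qe^{-\psi}$ is finite.

Let $\chi_j=\min\{1,(2-r/j)_+\}$, which has compact support because $X$ is complete. Apply Lemma \ref{hardy} to $w=\chi_je^{-\psi/2}$, for which $|dw|\le(L+1/j)e^{-\psi/2}$. By \eqref{duality} we have $|\mu|\ge\gamma(f-M)_+$. Letting $j\to\infty$, we obtain
\[
\int_X(f-M)_+^2f^{q-2}e^{-\psi}\le\varepsilon_qI .
\]
On the set $S=\{(1-\theta_q)f\ge M\}$ we have $(f-M)_+^2\ge\theta_q^2f^2=2\varepsilon_qf^2$. Hence $\int_Sf^qe^{-\psi}\le I/2$, and
\[
I\le2\int_{X\setminus S}f^qe^{-\psi}\le2V\Bigl(\frac M{1-\theta_q}\Bigr)^q .
\]
Now let $t\to\infty$ and use monotone convergence.
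\end{proof}

By \eqref{growth}, the hypothesis of the Claim holds for $q=q_0$. If \eqref{Lq} holds for $q$, then the hypothesis holds for $q+1$, because $f\le C^2e^{Lr}$. So \eqref{Lq} holds for all $q\ge q_0$. Take $q$-th roots and let $q\to\infty$. The measure $e^{-Lr}\,d\mathrm{vol}$ is finite and has full support, and $\theta_q\to0$. We get $\sup f\le M$, which is the first assertion.

Suppose that $|\s|_{\min}$ attains its maximum at $x$. Then $f(x)\ge M=\sup f$. The subharmonic function $f$ is therefore constant by the strong maximum principle, and $\Delta f=2|\nabla\s|^2$ shows that $\s$ is parallel. Conversely, if $\s$ is parallel then $|\s|_{\min}$ is constant. \qed

\begin{rem}
Already the case $k=1$ has geometric content. A nilpotent endomorphism has minimal norm zero. So a nilpotent holomorphic endomorphism of $T_X$ of growth $O(e^{ar})$ vanishes. A projection $P$ has $|P|_{\min}^2=\operatorname{rank}P$, and $|P|^2$ takes this value exactly when $P$ is orthogonal. So a holomorphic splitting of $T_X$ whose projections are $O(e^{ar})$ is orthogonal and parallel. If $X$ is a manifold, it comes from a product decomposition of $\tilde X$.
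\end{rem}

\section{Proof of Theorems \ref{main} and \ref{cover}}

\begin{proof}[Proof of Theorem \ref{main}]
Take $a=a(n,2)$. If $X\cong\Omega/\Gamma$, then by uniqueness $g$ is induced by the invariant K\"ahler--Einstein metric of $\Omega$. Its curvature tensor $\rho$ is a parallel, hence holomorphic, section of $\End(T_X\otimes T_X^\vee)$. The functions $|\rho|$ and $|\rho|_{\min}$ are constant, and (c) holds by Lemma \ref{isotropy}(2).

Conversely, (a) and (b) imply by Theorem \ref{schwarz} that $\s$ is parallel. All the $\s_x$ are then linearly equivalent, so we may assume that $p$ has trivial local group. The holonomy fixes $\s_p$, and Proposition \ref{holonomy} gives (1) and the last assertion.
\end{proof}

The same proof gives the implication (2)$\Rightarrow$(1) for sections of $E_k(T_X)$, with $a=a(n,k)$.

\begin{prop}\label{pointwise}
Let $X$ be a compact complex manifold with $K_X$ ample, and let $\s\in H^0(E_k(T_{\tilde X}))$ have subexponential growth. Then, for every $x\in\tilde X$, the tensor $\s_x$ is fixed by the holonomy group of $\tilde X$ at $x$.
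\end{prop}

\begin{proof}
Write $E_k(T_{\tilde X})=E^0\oplus E'$, where $E^0$ consists of the holonomy invariant tensors and $E'$ is its orthogonal complement. This decomposition is parallel, hence holomorphic, and it is preserved by the deck transformations. Assume that the component $\s'$ of $\s$ in $E'$ is not identically zero. We use a standard point selection argument.

For each $j\ge1$ the function $|\s'|e^{-r/j}$ tends to zero at infinity. So it has a positive maximum at some point $x_j$, and
\[
|\s'(x)|\le|\s'(x_j)|\,e^{d(x,x_j)/j}\qquad\text{for all }x.
\]
Choose deck transformations $\phi_j$ such that the points $y_j=\phi_j^{-1}(x_j)$ stay in a compact set. The holomorphic sections $\eta_j=\phi_j^*\s'/|\s'(x_j)|$ of $E'$ satisfy $|\eta_j(y_j)|=1$ and $|\eta_j(x)|\le e^{d(x,y_j)/j}$. By Montel's theorem a subsequence converges to a holomorphic section $\eta$ of $E'$ with $|\eta|\le1$, and with equality at some point. As $\Delta|\eta|^2=2|\nabla\eta|^2$, the maximum principle shows that $\eta$ is parallel. Hence it is a nonzero section of $E^0\cap E'$, a contradiction.
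\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
If $\tilde X$ is a domain without ball factors, take $\s=\rho$. For the converse apply Proposition \ref{pointwise}, and then Proposition \ref{holonomy} to $\tilde X$.
\end{proof}

\section{Proof of Corollary \ref{cor}}

(1) Put $\s_x=u\cdot\rho$, where $u$ is any frame of the $G$-structure at $x$ and $\rho\in E_2(\CC^n)$ is the curvature tensor of $\Omega$. Since $G$ fixes $\rho$, this defines a holomorphic tensor. It has constant minimal norm, and
\[
|\s_x|\le(\|u\|\,\|u^{-1}\|)^2|\rho|
\]
for every such $u$. By Lemma \ref{isotropy}(2), $\ann(\s_x)=u\,\kk\,u^{-1}$, and $\s_x$ is transvection-free. So Theorem \ref{main} applies, and its last assertion identifies the universal covering with $\Omega$.

(2) A bounded convex domain has the uniform squeezing property \cite{KZ}. Hence its complete K\"ahler--Einstein metric is uniformly equivalent to its Kobayashi metric \cite{Yeung}. The hypothesis therefore implies that the constant $G$-structure $U\times G$ has bounded distortion. As $U$ is simply connected, (1) gives $U\cong\Omega$. \qed

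\section{Examples}

We use the following observation. Let two Hermitian metrics on $T$ be given, and let $\kappa$ be the ratio of the largest to the smallest eigenvalue of one with respect to the other. Then the induced norms on $E_k(T)$ differ by a factor of at most $\kappa^{k/2}$.

\begin{example}[The exponent must be small]
Let $X$ be the unit ball of $\CC^n$, $n\ge2$, and let $\delta=1-|z|^2$. The K\"ahler--Einstein metric has potential $-(n+1)\log\delta$. With respect to the Euclidean metric we have $\kappa=1/\delta$, and the distance from the origin is
\[
r=\sqrt{\tfrac{n+1}2}\,\log\frac{1+|z|}{1-|z|}.
\]
Let $A=\mathrm{diag}(1,\dots,n)$, and consider the constant tensor $\s=A\otimes\mathrm{Id}\in\End(T\otimes T^\vee)$. Its annihilator consists of the diagonal matrices, so (c) holds. Its minimal norm is constant, so (b) holds. Finally
\[
|\s|\le C\delta^{-1/2}\le Ce^{r/\sqrt{2n+2}}.
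\]
Thus Theorems \ref{main} and \ref{schwarz} fail for $a=1/\sqrt{2n+2}$.
\end{example}

\begin{example}[Condition (b) is needed]
Let $D$ be the unit disc and let $X=\{(z,w)\in D^2\mid z\ne w\}$. This bounded domain is pseudoconvex, so it has a complete K\"ahler--Einstein metric $g$. Let $\s_0$ be the constant tensor which projects a $2\times2$ matrix onto its diagonal part, and let
\[
\s=(z-w)^4\s_0 .
\]
At every point of $X$ the cone $\CS$ is the union of the coordinate axes, so $\s$ is everywhere a Mok tensor.

We claim that $\s$ is bounded. Let $g_0$ be the K\"ahler--Einstein metric of $D^2$. Yau's Schwarz lemma \cite{Yau78}, applied to the two projections, gives $g\ge cg_0$ for some $c>0$. Fix $(z,w)\in X$ and put $t=|z-w|$. The pseudohyperbolic distance between $z$ and $w$ exceeds $t/2$. So $X$ contains the product of the pseudohyperbolic discs of radius $t/4$ about $z$ and $w$. The Schwarz lemma for volume forms \cite{Yau78}, applied to this inclusion, gives $\det(g/g_0)\le(4/t)^4$ at $(z,w)$. Hence $\kappa\le Ct^{-4}$ for the pair $g,g_0$. Since $\s_0$ has constant norm for $g_0$, the claim follows.

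Assume now that $\tilde X$ is the bidisc, the only domain without ball factors in dimension two. It covers a product of compact curves, so Proposition \ref{pointwise} applies to the lift of $\s$. Hence at each point the holonomy fixes $\s_0$, whose annihilator consists of the diagonal matrices. The two holonomy invariant lines are therefore the coordinate axes, and these are orthogonal:
\[
g=\alpha\,|dz|^2+\beta\,|dw|^2 .
\]
The metric is K\"ahler and the fibres of both projections are connected, so $\alpha$ depends only on $z\in D$ and $\beta$ only on $w\in D$. Then $g$ extends smoothly across the diagonal, contradicting completeness.
\end{example}

\begin{rem}
Balls cannot be included in Theorem \ref{main} by changing condition (c). On a ball quotient, a tensor satisfying (a) and (b) is parallel. It is therefore invariant under $U(n)$, hence under $GL(n,\CC)$, and a parallel tensor with the same values exists on every K\"ahler manifold of dimension $n$.
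\end{rem}

\begin{rem}\label{rank3}
The weakening of the pointwise condition is needed even in the compact case. With the definition recalled in the Introduction, a compact smooth quotient of the domain $I_{3,3}$ carries no Mok tensor.

Indeed, $T$ is here the space of $3\times3$ matrices, and $T\otimes T^\vee=\kk\oplus\kk^\perp$ for the trace form. The module $\kk^\perp=\mathfrak{sl}_3\otimes\mathfrak{sl}_3$ is irreducible and does not occur in $\kk$. A holomorphic $\s$ is parallel, so $\ker\s$ is a $K$-submodule. If $\ker\s\subset\kk$, then $\CS=0$ by Lemma \ref{isotropy}(1). Otherwise $\ker\s\supset\kk^\perp$. For each singular matrix $t$ there is a matrix $s\neq0$ with $st=ts=0$, and then $t\otimes\tr(s\,\cdot)\in\kk^\perp$. So the invariant cone $\CS$ is either $T$ or the cone over the singular cubic $\{\det=0\}$. None of these three cones is allowed.

The use of $\ann(\s_p)$ to recover $\Omega$ has a similar reason. The numbers $\dim T_i$ and $\dim S_i$ do not determine $\Omega_i$: they equal $45$ and $16$ both for $I_{3,15}$ and for $II_{10}$.
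\end{rem}

\section{Elementary lemmas}

\begin{lemma}[\cite{BFG}]\label{convex}
There is $\gamma=\gamma(n,k)>0$ such that \eqref{duality} holds for all $\s\in E_k(T)$.
\end{lemma}

\begin{proof}
Let $W\subset\mathbb Z^n$ be the finite set of weights of the diagonal torus on $E_k(\CC^n)$. Choose $\gamma>0$ such that the convex hull of any nonempty subset of $W$ either contains $0$ or has distance at least $\gamma$ from $0$.

By the polar decomposition, $|\s|_{\min}$ is the infimum of $|e^H\s|$ over Hermitian $H$. Fix $H$ and a unitary basis in which $H=\mathrm{diag}(h)$. Let $p_\lambda$ be the squared norm of the component of $\s$ of weight $\lambda\in W$. Then
\[
|e^H\s|^2=\sum p_\lambda e^{2\lambda\cdot h},
\]
and the diagonal of $\mu$ is $\sum p_\lambda\lambda$.

Among the families $p'$ with $0\le p'_\lambda\le p_\lambda$ and $\sum p'_\lambda\lambda=0$, choose one with $\sum p'_\lambda$ maximal, and put $p''=p-p'$. By maximality, $0$ is not in the convex hull of the support of $p''$. Hence
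\[
|\mu|\ge\Bigl|\sum p''_\lambda\lambda\Bigr|\ge\gamma\sum p''_\lambda .
\]
Using $e^x\ge1+x$, we conclude that
\[
|e^H\s|^2\ge\sum p'_\lambda(1+2\lambda\cdot h)=\sum p'_\lambda\ge|\s|^2-|\mu|/\gamma .\qedhere
\]
\end{proof}

\begin{lemma}\label{cone}
Let $Z$ be an irreducible closed algebraic cone in a vector space $T$, and let $0\ne t\in T$.
\begin{enumerate}
\item If $Z$ is invariant under $\exp(\CC\,t\otimes t^\vee)$, and $t^\vee$ does not vanish identically on $Z$, then $Z+\CC t=Z$.
\item If $Z+\CC t=Z$, the variety $\PP(Z)$ is smooth, and $Z$ spans $T$, then $Z=T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x\in Z$ and $t^\vee(x)\ne0$, the orbit of $x$ is an infinite subset of the line $x+\CC t$. So this line lies in $Z$. Such points $x$ are dense in $Z$.

(2) The point $[t]$ lies on $\PP(Z)$, and so does the line joining it to any other point of $\PP(Z)$. The projective tangent space at $[t]$ therefore contains $\PP(Z)$, and equals $\PP(T)$. By smoothness, $\dim\PP(Z)=\dim\PP(T)$.
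\end{proof}

\end{document}
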